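\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\VI}{VI}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dt}{\bullet}
\newcommand{\into}{\hookrightarrow}

\title{A short proof of the structure theorem for vertex-stable FI-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kneser and Johnson graphs come in nested families with symmetric-group actions, in which no essentially new vertices appear after a certain stage. Ramos and White used the theory of $\FI$-modules to show that in every such family the maps are eventually injective with induced images, and that edges and tuples of vertices also stabilize. We prove their theorem from the definitions, with one decreasing sequence of subsets of a finite set. The index at which this sequence stops is the exact stable range, and all subgraph counts are polynomial from that index on.
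\end{abstract}

\keywords{FI-graphs, Representation Stability, Kneser Graphs}

\maketitle

\section{Introduction}

\subsection{Motivation}

Write $\FI$ for the category of the sets $[n]=\{1,\ldots,n\}$ and the injections between them. An \emph{$\FI$-graph} $G_\dt$ is a functor from $\FI$ to finite simple graphs. Thus each injection $[n]\into[m]$ gives a homomorphism $G_n\to G_m$, called a \emph{transition map}. The $\FI$-graph is \emph{vertex-stable of stable degree $\leq d$} if, whenever $n\geq d$, the transition maps from $G_n$ jointly cover the vertices of $G_{n+1}$. These notions are due to Ramos and White \cite{RW}. Our purpose is to give a simple proof of their main structure theorem \cite[Theorem A]{RW}, which we state with its ranges made explicit.

\begin{thmab}\label{main}
For every vertex-stable $\FI$-graph $G_\dt$ of stable degree $\leq d$, there is an integer $N\geq 2d$ such that:
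\begin{enumerate}
\item for $n\geq N$, every transition map out of $G_n$ is injective;
\item for $n\geq N$, the image of every such map is an induced subgraph;
\item for $n\geq N$, each edge of $G_{n+1}$ lifts to an edge of $G_n$ along some transition map;
\item for $r\geq 1$ and $n\geq rd$, any $r$ vertices of $G_{n+1}$ lift to $G_n$ along a single transition map.
\end{enumerate}
\end{thmab}

The proof in \cite{RW} passes to vector spaces and uses four results on finitely generated $\FI$-modules from \cite{CEF}: closure under tensor products, the Noetherian property (see also \cite{Sn}), eventual injectivity, and stability of the multiplicity of the trivial representation. The later treatment of $\FI$-sets by Ramos, Speyer, and White also obtains injectivity and the stabilization of orbits from representation stability \cite[Propositions 3.4--3.6]{RSW}. At the level of sets, Frank, Milius, and Urbat show that finite generation passes to finite products and subfunctors \cite[Lemma A.24]{FMU}. This yields (3) and (4) for large $n$, while (1) and (2) require a further argument.

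We use none of these results, and we do not reprove them along the way. Instead we observe that (1) and (2) together say just one thing, namely that non-edges remain non-edges. Every non-edge of a later graph comes from the single finite graph $G_{2d}$. So it is enough to wait until all the non-edges of $G_{2d}$ that will ever disappear have done so. Part (3) then follows from (2) and (4).

Some ingredients have been seen before. The direct argument for (4), our Lemma \ref{lift}, is given in a remark in \cite[Section 3.2]{RW}. The picture of pairs of vertices becoming edges at prescribed times occurs in the examples of \cite[Section 3.1]{RW} and \cite[Section 3.3]{RSW}. The transitivity of $\Sn_n$ on injections, on which we rely, is one of the hypotheses in Gan and Li's proof of the Noetherian property \cite{GL}. Our contribution is the direct proof of (1)--(3).

\subsection{Enumerative applications}

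By \cite[Theorem B]{RW}, the number of copies of a graph $H$ in $G_n$ is eventually polynomial. The proof there gives a range which may depend on $H$. An elementary count shows that the integer $N$ above serves for all $H$ at once.

\begin{thmab}\label{count}
Let $G_\dt$, $d$, and $N$ be as in Theorem \ref{main}, and let $H$ be a graph with $r$ vertices. The numbers of homomorphisms $H\to G_n$, of copies of $H$ in $G_n$, and of induced copies of $H$ in $G_n$ are given for all $n\geq N$ by polynomials of degree $\leq rd$.
\end{thmab}

In other words, $(G_n)_{n\geq N}$ is a strongly polynomial sequence in the sense of \cite{HJ,GNO}.

\subsection{Topological applications}

The principal application in \cite{RW} concerns the space $\Conf_m(G)$ of $m$-tuples of distinct points of a graph $G$. The following is \cite[Theorem G]{RW}, without its connectivity hypothesis.

\begin{thmab}\label{conf}
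Suppose that $G_\dt$ is vertex-stable of stable degree $\leq d$ and has injective transition maps. For $m\geq1$ and $i\geq0$, the $\FI$-module $H_i(\Conf_m(G_\dt);\Z)$ is finitely generated, and its rank is eventually a polynomial in $n$ of degree $\leq 2dm$.
\end{thmab}

We include a self-contained proof for completeness. Unlike the proof of Theorem \ref{main}, it contains a Noetherian argument, and that argument is due to Sam and Snowden \cite{SS}.

\subsection{Outline}

Section 2 fixes our terminology for graphs. Theorem \ref{main} is proved in Section 3.2, and the reader who wants only that theorem may stop there. Section 3.3 discusses the value of $N$ and supplies a combinatorial argument asked for in \cite{RW}. Section 4 contains the applications, and Section 5 treats other categories.

\section{Background}

Graphs are finite and have no loops or multiple edges. A \textbf{homomorphism} is a map of vertex sets which preserves adjacency. Pairs of vertices are ordered, and maps act on them coordinatewise.

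\begin{definition}
A \textbf{non-edge} is a pair of vertices which are neither equal nor adjacent. An \textbf{embedding} is an injective homomorphism whose image is an induced subgraph.
\end{definition}

A homomorphism $\phi$ sends equal vertices to equal vertices, and adjacent vertices to adjacent, hence distinct, vertices. Therefore:
\begin{enumerate}
\item[(a)] if $\phi(p)$ is a non-edge, then so is $p$;
\item[(b)] $\phi$ is an embedding if and only if it sends non-edges to non-edges.
\end{enumerate}

\section{FI-graphs}

\subsection{Notation and examples}

If $f:[n]\into[m]$ is an injection and $v$ is a vertex of $G_n$, we write $fv$ for the image of $v$ in $G_m$. Permutations of $[n]$ act on $G_n$ by automorphisms.

\begin{example}\label{kneser}
The Kneser graphs on the $d$-element subsets of $[n]$, with $d\geq1$, have stable degree $\leq d$. A partition of $[rd]$ into $r$ such subsets does not lift to $[rd-1]$. So the range in part (4) of Theorem \ref{main} must depend on $r$, and $n\geq rd$ is best possible.
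\end{example}

\begin{example}\label{late}
Fix $a\geq3$. Let $G_n$ have vertex set $[n]$, with no edges if $n<a$ and all edges if $n\geq a$. Here $d=1$, but part (2) fails for $n=a-1$. So $N$ cannot be bounded in terms of $d$.
\end{example}

\subsection{Vertex-stability and the structure theorem}

Let $G_\dt$ be vertex-stable of stable degree $\leq d$.

\begin{lemma}\label{lift}
If $r\geq1$ and $n\geq k\geq rd$, then any vertices $v_1,\ldots,v_r$ of $G_n$ lift to $G_k$ along a single increasing injection $g:[k]\into[n]$.
\end{lemma}

\begin{proof}
Applying vertex-stability repeatedly, write $v_i=f_iu_i$ with $u_i\in V(G_d)$ and $f_i:[d]\into[n]$. The images of the $f_i$ cover at most $rd\leq k$ points, so they lie in the image of an increasing injection $g:[k]\into[n]$. Then $f_i=gh_i$ for injections $h_i:[d]\into[k]$, and $v_i=g(h_iu_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
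For $n\geq 2d$, choose an injection $g:[2d]\into[n]$ and put
\[
B_n=\{\,q\in V(G_{2d})^2 \mid gq \text{ is a non-edge of } G_n\,\}.
\]
This set does not depend on $g$, because any two choices differ by a permutation of $[n]$. By (a) we have $B_{2d}\supseteq B_{2d+1}\supseteq\cdots$. These sets are finite, so they are all equal from some index $N\geq 2d$ on.

Let $n\geq N$, let $f:[n]\into[m]$, and let $p$ be a non-edge of $G_n$. By Lemma \ref{lift}, $p=gq$ for some $g:[2d]\into[n]$ and some pair $q$. Then $q\in B_n=B_m$, so $fp=(fg)q$ is a non-edge. By (b), this proves (1) and (2).

Part (4) is a case of Lemma \ref{lift}. For (3), lift the two ends of the edge to $G_n$ by (4). The lifts are adjacent, since the transition map is an embedding.
\end{proof}

\subsection{Locating the stable range}

For $m\geq n\geq 2d$, the proof shows that the transition maps $G_n\to G_m$ are embeddings if $B_n=B_m$. The converse is immediate from (b). Hence the index at which the sets $B_n$ become constant is exactly the least $N\geq2d$ for which Theorem \ref{main} holds. Moreover, although failures can occur arbitrarily late, their number is bounded: at most $|V(G_{2d})|^2$ values of $n\geq2d$ have a transition map $G_n\to G_{n+1}$ which is not an embedding.

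When all transition maps are injective, Ramos and White show by means of coinvariants that images are induced as soon as the edges have stabilized. They remark that they did not find a combinatorial proof \cite[Section 3.3]{RW}. Here is one, which does not need vertex-stability.

\begin{proposition}
Let $G_\dt$ be an $\FI$-graph with injective transition maps. If each edge of $G_{n+1}$ lifts to an edge of $G_n$, then the transition maps $G_n\to G_{n+1}$ are embeddings.
\end{proposition}

\begin{proof}
It suffices to treat the inclusion $\iota:[n]\into[n+1]$. Let $p$ be a pair in $G_n$ such that $\iota p$ is adjacent. By hypothesis $\iota p=fe$ for an adjacent pair $e$ and some $f:[n]\into[n+1]$. Let $\rho$ exchange $n+1$ with the point $a$ missed by $f$. Then $f=\rho\iota\sigma$ for some $\sigma\in\Sn_n$. After replacing $e$ by $\sigma e$, we have $\iota p=\rho\iota e$.

If $a=n+1$, then $p=e$ by injectivity. Otherwise, regard $p$ and $e$ as pairs in $G_{n+2}$ through the inclusion $[n]\subseteq[n+2]$. There $\rho=(a\ \ n+1)$ exchanges them, while $\tau=(n+1\ \ n+2)$ fixes both. The braid relation gives
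\[
e=\rho\tau\rho\, e=\tau\rho\tau\, e=p.
\]
In either case $p$ is adjacent in $G_n$.
\end{proof}

\section{Applications}

\subsection{Enumerative consequences}

The following count is in the spirit of the interpretation schemes of \cite{GNO}. Its last step, from rational functions to polynomials, is used in both \cite{GNO} and \cite{RW}. We write $(n)_s=n(n-1)\cdots(n-s+1)$.

\begin{proof}[Proof of Theorem \ref{count}]
Up to a constant factor, each of the three numbers counts the $r$-tuples of vertices of $G_n$ which satisfy a fixed condition on their equalities and adjacencies.

For $n\geq N$, a \emph{name} of $v\in V(G_n)$ is a pair $(u,f)$ with $u\in V(G_d)$, $f:[d]\into[n]$, and $fu=v$. Every vertex has a name. The \emph{pattern} $\pi$ of an $r$-tuple of names $(u_i,f_i)$ records the vertices $u_i=u_i(\pi)$ and which of the equations $f_i(a)=f_j(b)$ hold. There are finitely many patterns. If $\pi$ has $s(\pi)$ distinct values $f_i(a)$, then it occurs $(n)_{s(\pi)}$ times in $G_n$.

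Two tuples of names with the same pattern, in $G_n$ and $G_m$ with $N\leq n\leq m$, are related by an injection $[n]\into[m]$. By Theorem \ref{main}, the pattern therefore determines which of the named vertices are equal and which are adjacent. In particular, the number of names of $fu$ is the polynomial
\[
Q_u(n)=\sum_\pi (n-d)_{s(\pi)-d},
\]
where $\pi$ runs over the patterns of two names of the same vertex with $u_1(\pi)=u$. This polynomial is positive at every integer $n\geq N$. For all such $n$, the number of tuples we want is
\[
R(n)=\sum_{\pi}\frac{(n)_{s(\pi)}}{Q_{u_1(\pi)}(n)\cdots Q_{u_r(\pi)}(n)},
\]
where $\pi$ now runs over the patterns of $r$ names which satisfy the condition.

Let $S\in\Q[n]$ be the polynomial part of the rational function $R$, and choose an integer $c>0$ with $cS\in\Z[n]$. The integers $cR(n)-cS(n)$ tend to $0$, so they eventually vanish, and $R=S$. The degree bound follows from $|V(G_n)|\leq|V(G_d)|\,n^d$.
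\end{proof}

\subsection{Topological consequences}

An $\FI$-module over $\Z$ is a functor from $\FI$ to abelian groups. It is finitely generated if the images of finitely many elements span all of its groups.

Fix a finite set $A$ and an integer $k\geq0$. For $n\geq k$, let $P_n$ be the free abelian group on the pairs $(a,f)$, where $a\in A$ and $f:[k]\into[n]$ is increasing. An increasing injection $h$ acts by $h(a,f)=(a,hf)$.

\begin{lemma}[Sam and Snowden, \cite{SS}]\label{leading}
Let $M_n\subseteq P_n$ be subgroups preserved by increasing injections. Then the images of finitely many elements span all the $M_n$, and the rank of $M_n$ is eventually a polynomial of degree $\leq k$.
\end{lemma}

\begin{proof}
The image of $f$ cuts the rest of $[n]$ into $k+1$ gaps, of sizes $b_0,\ldots,b_k\geq0$. Identify $(a,f)$ with the monomial $t_0^{b_0}\cdots t_k^{b_k}e_a$ in the free module $\Z[t_0,\ldots,t_k]^A$. Order $A$, and order the basis of $P_n$ lexicographically by $(a,f(1),\ldots,f(k))$. Increasing injections preserve this order, and any gap can be lengthened by one of them. So the leading terms, with coefficients, of the nonzero elements of the $M_n$ span a $\Z[t_0,\ldots,t_k]$-submodule $L$.

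By Hilbert's basis theorem, $L$ is generated by the leading terms of finitely many elements $z_j$. The leading term of any nonzero $z\in M_n$ can then be cancelled by an integer combination of images of the $z_j$ having the same leading monomial as $z$. By induction on the leading monomial, these images span $M_n$. Finally, $M_n$ has the same rank as $L\cap P_n$. This rank is eventually given by the Hilbert polynomial of $L\otimes\Q$, which has degree $\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conf}]
We use a standard simplicial model (compare \cite{FMT}). For a graph $G$, cut each cube of $G^m$ along the hyperplanes $x_j=x_l$, for all coordinates $j\neq l$ which run over the same edge, and then subdivide barycentrically. The tuples with a repeated point form a full subcomplex. Its complement $\Conf_m(G)$ therefore deformation retracts onto the subcomplex $D(G)$ spanned by the remaining vertices. The inclusion $D(G)\subseteq\Conf_m(G)$ is natural for injective homomorphisms.

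Let $\widehat G_n\supseteq G_n$ be the complete graph on $V(G_n)$. These graphs form an $\FI$-graph, since the transition maps are injective. Put $k=2dm$, and let $A$ be the set of $i$-simplices of $D(\widehat G_k)$, each with an orientation. A simplex of $D(\widehat G_n)$ lies in one cube, which involves at most $2m$ vertices of $\widehat G_n$. So by Lemma \ref{lift}, for $n\geq k$ the map $(a,f)\mapsto fa$ is a surjection from $P_n$ onto the $i$-chains of $D(\widehat G_n)$.

Let $M_n$ and $M_n'$ be the preimages of the groups of $i$-cycles and $i$-boundaries of the subcomplex $D(G_n)$. Then $H_i(\Conf_m(G_n);\Z)\cong M_n/M_n'$, compatibly with increasing injections. Apply Lemma \ref{leading} to both families. The homology groups for the finitely many $n<k$ are finitely generated because $D(G_n)$ is finite, and the theorem follows.
\end{proof}

\section{Generalizations}

The proof of Theorem \ref{main} uses two facts about $\FI$. Any $r$ maps from $[d]$ to $[n]$ factor through one map from $[k]$ when $n\geq k\geq rd$, and any two maps with the same source and target differ by an automorphism of the target.

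Both facts hold in the category $\VI(q)$ of the spaces $\mathbb F_q^n$ and linear injections, with sums of subspaces in place of unions of subsets. The theorem and its proof therefore carry over to $\VI(q)$-graphs. They also carry over to $\FI^m$-graphs, provided that inequalities between indices are read coordinatewise. In that case one takes for $N$ an index at which $B_N$ is smallest.

\end{document}
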